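\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Rado numbers through partial solutions]{Bounding Rado numbers through partial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a partition regular integer matrix. Sanders showed that for $r\geq 2$ there is some $N\leq\exp(\exp(r^{O_A(1)}))$ such that every $r$-colouring of $[N]$ has a monochromatic solution to $Ax=0$. We give a short proof. It runs one density increment, on sets of partial solutions instead of colour classes, and the only configurations it counts are arithmetic progressions with common difference in a given set.
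\end{abstract}

\maketitle

\section{Introduction}

An \textbf{$r$-colouring} of $[N]:=\{1,\dots,N\}$ is a family of at most $r$ sets, the colour classes, whose union is $[N]$. Let $A$ be an integer matrix with $d$ columns. A solution to $Ax=0$ is \textbf{monochromatic} if $x\in C^d$ for a colour class $C$, and $A$ is \textbf{partition regular} if, for each $r$, all $r$-colourings of $[N]$ have such a solution once $N$ is large enough. The question is how large is enough, and our aim is a simple proof of the following answer.

\begin{theorem}[Sanders, {\cite[Theorem 1.1]{san}}]\label{thm.mn}
Let $A$ be a partition regular integer matrix and let $r\geq2$. For some $N\leq\exp(\exp(r^{O_A(1)}))$, every $r$-colouring of $[N]$ has a monochromatic solution to $Ax=0$.
\end{theorem}

Sanders' companion bound for Deuber's $(m,p,c)$-sets is recovered in Corollary \ref{cor.deuber}.

Chapman and Prendiville \cite{chapre} proved Theorem \ref{thm.mn} for Brauer configurations, which consist of an arithmetic progression and its common difference. They increment the sum, over the colour classes, of the largest density of the class on a translate of a progression. In $\mathbb{F}_2^n$ this idea appeared earlier in work of Shkredov \cite[Theorem 24]{shk}.

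The passage from Brauer configurations to general systems in \cite{san} is costly. It is an induction on the number of generators of a Deuber set. Each stage is a density increment argument, and each step of that argument calls on the whole of the previous stage. The generators then lie in progressions of very different sizes, so one needs a counting lemma for Deuber sets which works across many scales.

We avoid this by changing the sets to which the increment is applied. Rado's columns condition splits the variables into blocks. For each colour $C$ and each $t$, consider the \emph{partial solutions}: vectors in $\ker A$ whose entries lie in $C$ on the first $t$ blocks and vanish on the others. We record the largest density of this set along a line in a suitable fixed direction. Two observations then drive the proof.
\begin{enumerate}
\item An arithmetic progression of partial solutions on such a line, of bounded length and with a fixed multiple of its common difference in $C$, gives a partial solution with one more block.
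\item If the first term of the progression is fixed and the difference varies, the new partial solutions again lie on a line.
\end{enumerate}
So one run of the Chapman--Prendiville iteration, applied to $O_A(r)$ sets, handles all the blocks at once. There is a single scale, the iterations are not nested, and we never count Deuber sets or general systems of linear forms.

The use of partial solutions in the increment is the contribution of this note. Lemmas \ref{lem.gvn}, \ref{lem.mon}, \ref{lem.count} and \ref{lem.it} are adapted from \cite[\S3]{chapre}, and are proved here in full. Building a solution block by block from arithmetic progressions goes back to Rado \cite{rad} and Deuber \cite{deu}, though in the classical arguments the lengths of the progressions grow with $r$.

Apart from Bertrand's postulate we quote two results, both of which are also quoted in \cite{san}: the necessity of the columns condition, and Gowers' local inverse theorem \cite{gow}. An input like the second is to be expected, since Theorem \ref{thm.mn} includes a bound for van der Waerden numbers which is doubly exponential in the number of colours.

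\subsection*{Existing bounds on Rado numbers} More is known for special systems. For one equation, Cwalina and Schoen \cite{cwasch} obtained a singly exponential bound, which Sanders \cite{san2} has recently improved to $\exp(O_A(r^2\log^{O(1)}2r))$. For four-point Brauer configurations, \cite[Theorem 1.2]{chapre} gives $\exp(\exp(O(r\log^2r)))$. For general systems the proof in \cite{san} is the only earlier one we know.

\subsection*{Conventions} Kernels are taken over $\Q$, and $x(i)$ is the $i$th entry of $x\in\Q^d$. For real $X$ we put $[X]:=\{n\in\N:n\leq X\}$. The density of a set $E$ on a finite set $P$ is $|E\cap P|/|P|$. Subscripts in big-$O$ notation list the parameters on which the implied constant may depend.

\section{Setup and tools}

In \S\ref{ssec.cc} we choose the directions of our lines, in \S\ref{ssec.gn} we collect what is needed about Gowers norms, and in \S\ref{ssec.sl} we define density along lines.

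\subsection{The columns condition}\label{ssec.cc} Given a partition $[d]=I_1\sqcup\dots\sqcup I_T$, write $J_t:=I_1\cup\dots\cup I_t$. The matrix $A$ satisfies the \textbf{columns condition} if there is such a partition, and vectors $u_1,\dots,u_T\in\ker A$, with $u_t$ equal to $1$ on $I_t$ and to $0$ outside $J_t$. This restates the usual requirement that the sum of the columns in each block lie in the rational span of the columns in the earlier blocks. We need only the easier half of Rado's theorem.

\begin{theorem}[Rado, {\cite[Satz IV]{rad}}]\label{thm.rado}
Every partition regular integer matrix satisfies the columns condition.
\end{theorem}

Theorem \ref{thm.mn} therefore follows from the next result, which is proved in \S\ref{sec.proof}.

\begin{theorem}\label{thm.main}
Let $A$ satisfy the columns condition and let $r\geq2$. For some $N\leq\exp(\exp(r^{O_A(1)}))$, every $r$-colouring of $[N]$ has a monochromatic solution to $Ax=0$.
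\end{theorem}

This also covers Deuber sets. For $m,p,c\in\N$ let $\mathcal{L}$ be the set of linear forms
\[
cs_t+\lambda_{t+1}s_{t+1}+\dots+\lambda_ms_m\qquad(0\leq t\leq m,\ \lambda_j\in\{-p,\dots,p\}).
\]
An \textbf{$(m,p,c)$-set} is a subset of $\N$ of the form $\{L(s):L\in\mathcal{L}\}$ with $s\in\N^{m+1}$.

\begin{corollary}[Sanders, {\cite[\S2.1]{san}}]\label{cor.deuber}
Let $m,p,c\in\N$ and $r\geq2$. For some $N'\leq\exp(\exp(r^{O_{m,p,c}(1)}))$, every $r$-colouring of $[N']$ has a colour class containing an $(m,p,c)$-set.
\end{corollary}

\begin{proof}[Proof given Theorem \ref{thm.main}]
The space $\{(L(s))_{L\in\mathcal{L}}:s\in\Q^{m+1}\}$ is the kernel of an integer matrix. This matrix satisfies the columns condition: group the forms by their leading variable, and let $s$ run through the standard basis vectors divided by $c$. Take $N$ from Theorem \ref{thm.main}, put $N':=cN$, and pull a colouring of $[N']$ back to $[N]$ by $x\mapsto cx$. We obtain a class $C$ and $s\in\Q^{m+1}$ with $L(s)\in[N]$ and $L(cs)\in C$ for all $L\in\mathcal{L}$. Each $cs_t$ is one of the forms, so $cs\in\N^{m+1}$, and $cs$ generates the required set.
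\end{proof}

Our lines will have the following directions.

\begin{lemma}\label{lem.dir}
Let $A$ satisfy the columns condition with blocks $I_1,\dots,I_T$. There are $v_1,\dots,v_T\in\ker A$ and $b,k\in\N$ with $k\geq\max\{2,b,T\}$ such that
\begin{enumerate}
\item\label{dir.1} $v_t$ equals $1$ on $I_t$ and $0$ outside $J_t$;
\item\label{dir.2} if $t<T$ and $i\in J_t$ then $bv_{t+1}(i)=\lambda v_t(i)$ for some $\lambda\in[k-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_1:=u_1$ and $v_{t+1}:=u_{t+1}+K_tv_t$, where $K_t\in\N$ is large enough to make $v_{t+1}$ positive on $J_t$. Inductively $v_t$ satisfies (\ref{dir.1}) and is positive on $J_t$, so such a $K_t$ exists. Let $b$ be a common denominator of the positive rationals $v_{t+1}(i)/v_t(i)$, for $t<T$ and $i\in J_t$, and then take $k$ large.
\end{proof}

\subsection{Gowers norms}\label{ssec.gn} Let $M$ be prime, and identify $\Z/M\Z$ with $[M]$. For a real function $f$ on $\Z/M\Z$ put $\Delta_hf(x):=f(x)f(x+h)$, and define
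\[
\|f\|_{U^1}:=|\E_xf(x)|\qquad\text{and}\qquad\|f\|_{U^k}^{2^k}:=\E_h\|\Delta_hf\|_{U^{k-1}}^{2^{k-1}}\quad(k\geq2).
\]
The next statement is \cite[Theorem 18.1]{gow} in the form used in both \cite[\S3]{chapre} and \cite[\S2.2]{san}, restricted to large $M$ and to functions of mean zero.

\begin{theorem}[Gowers]\label{thm.gi}
For each $k\geq2$ there is $F=F(k)\geq1$ with the following property. Let $0<\delta\leq\frac12$, let $M\geq\exp(\delta^{-2F})$ be prime, and let $f:\Z/M\Z\to[-1,1]$ have mean zero and $\|f\|_{U^k}\geq\delta$. Then $[M]$ has a partition $\mathcal{P}$ into at most $M^{1-\delta^F}$ arithmetic progressions with
\[
\sum_{P\in\mathcal{P}}\Big|\sum_{x\in P}f(x)\Big|\geq\delta^FM.
\]
\end{theorem}

We use one standard case of the generalised von Neumann inequality.

\begin{lemma}\label{lem.gvn}
Let $M$ be prime, let $a_1,\dots,a_k\in\Z/M\Z$ be distinct, and let $g,f_1,\dots,f_k:\Z/M\Z\to[-1,1]$. Then
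\[
\Big|\E_{z,y}\,g(y)\prod_{j=1}^kf_j(z+a_jy)\Big|\leq\min_j\|f_j\|_{U^k}.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to obtain the bound $\|f_1\|_{U^k}$. This is clear for $k=1$. For $k\geq2$, replacing $z$ by $z-a_ky$ lets us assume that $a_k=0$, so $a_1\neq0$. By the Cauchy--Schwarz inequality in $z$, the square of the left side is at most
\[
\E_h\E_{z,y}\,\Delta_hg(y)\prod_{j<k}\Delta_{a_jh}f_j(z+a_jy).
\]
By induction and then H\"older's inequality, this is at most $\E_h\|\Delta_{a_1h}f_1\|_{U^{k-1}}\leq\|f_1\|_{U^k}^2$.
\end{proof}

\subsection{Slices and progressions}\label{ssec.sl} Let $S\subset\Q^d$, $v\in\Q^d$ and $q,n\in\N$. The \textbf{$(q,n)$-slice} of the pair $(S,v)$ based at $x\in\Q^d$ is
\[
\{z\in[n]:x+zqv\in S\}.
\]
We call a slice \textbf{maximal} if no other choice of $x$ gives a larger one, and write $\mu_{S,v}(q,n)$ for the density on $[n]$ of a maximal slice. This density can barely drop when we pass to a short subprogression.

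\begin{lemma}\label{lem.mon}
For all $q,n,h,n'\in\N$ we have $\mu_{S,v}(qh,n')\geq\mu_{S,v}(q,n)-hn'/n$.
\end{lemma}

\begin{proof}
Let $x$ be the base of a maximal $(q,n)$-slice. For $w\in[n']$ the interval $hw+[n]$ misses at most $hn'$ elements of $[n]$, so
\[
\E_{z\in[n]}\E_{w\in[n']}1_S(x+(z+hw)qv)\geq\mu_{S,v}(q,n)-hn'/n.
\]
For each $z$ the inner average is the density of a $(qh,n')$-slice.
\end{proof}

Finally, a set $E\subset[n]$ is \textbf{$\eta$-flat} if its density on every arithmetic progression in $[n]$ of length at least $n^\eta$ is at most $|E|/n+\eta$.

\section{An example}

This section is only for illustration. We take the configuration discussed in \cite[\S3]{san}: three numbers $s_1,s_2,s_3$ whose seven non-empty subset sums lie in one colour class $C$.

Suppose that we already have many pairs $(s_1,s_2)$ with $s_1,s_2,s_1+s_2\in C$ on a line of direction $(1,1)$. That is, for some $x_1,x_2$ the set
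\[
E:=\{z\in[n]:x_1+z,\ x_2+z,\ x_1+x_2+2z\in C\}
\]
is dense in $[n]$. If $2y\in C$ and $z+2y,z+3y,z+4y\in E$, then
\[
(s_1,s_2,s_3):=(x_1+z,x_2+z,0)+2y(1,1,1)
\]
is a triple of the kind we want. Indeed $s_3=2y\in C$; the point $z+2y$ of $E$ gives $s_1,s_2,s_1+s_2\in C$; the point $z+3y$ gives $s_1+s_2+s_3\in C$; and the point $z+4y$ gives $s_1+s_3,s_2+s_3\in C$.

If $E$ is flat and $C$ contains many small even numbers, there are many such pairs $(z,y)$. Fixing a popular $z$ leaves many good triples on a line of direction $(1,1,1)$, which is our starting assumption with one more generator.

The new slice need not be flat, but we use it only as a lower bound for the size of a maximal slice, and it is from the maximal slice that we continue. All the maximal slices can be made flat in advance, before the colour is chosen, by passing to a suitable common difference $q$.

\section{The proof}\label{sec.proof}

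First, a flat set has many progressions with common difference in any given dense set.

\begin{lemma}[Counting lemma]\label{lem.count}
Let $k\geq2$, $\epsilon\in(0,1]$, $\eta:=\frac14(\epsilon/16k)^{F(k)}$ and $n\geq\exp(\eta^{-2})$. Let $E\subset[n]$ be $\eta$-flat of size $\alpha n$, and let $Y\subset[n/2k]$. Then there is $z\in[n]$ such that
\[
|\{y\in Y:z,z+y,\dots,z+(k-1)y\in E\}|\geq\tfrac12\alpha^k|Y|-\epsilon n.
\]
\end{lemma}

\begin{proof}
Take a prime $M$ with $2n<M\leq4n$, noting that $M>k$. The function $f:=1_E-\alpha1_{[n]}$ on $\Z/M\Z$ has mean zero, and we claim that $\|f\|_{U^k}<\epsilon/16k$.

If not, Theorem \ref{thm.gi} splits $[M]$ into at most $M^{1-4\eta}$ progressions $P$ for which the sums $\sum_{x\in P}f(x)$ have absolute values totalling at least $4\eta M$. Since $f$ has mean zero, the positive sums total at least $2\eta M$. On the other hand each sum is at most $\eta|P|+n^\eta$: this follows from flatness if the progression $P\cap[n]$ has length at least $n^\eta$, and is trivial otherwise. Hence $2\eta M\leq\eta M+M^{1-3\eta}$, which is false because $M^{3\eta}\geq\exp(3/\eta)>1/\eta$. The claim follows.

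Now replace $1_E$ by $\alpha1_{[n]}$ one factor at a time in the sum below. By Lemma \ref{lem.gvn} with $g=1_Y$, each replacement costs at most $M^2\|f\|_{U^k}\leq\epsilon n^2/k$. There is no wrap-around, since $z+(k-1)y<2n$ for $z\in[n]$ and $y\in Y$. Therefore
\begin{align*}
\sum_{z\in[n]}\sum_{y\in Y}\prod_{j=0}^{k-1}1_E(z+jy)&\geq\alpha^k\sum_{y\in Y}(n-(k-1)y)-\epsilon n^2\\
&\geq\tfrac12\alpha^k|Y|n-\epsilon n^2,
\end{align*}
and we finish by averaging over $z$.
\end{proof}

Next, the maximal slices of several pairs can be made flat simultaneously.

\begin{lemma}[Iteration lemma]\label{lem.it}
Let $(S_1,w_1),\dots,(S_R,w_R)$ be pairs with $S_j\subset\Q^d$ and $w_j\in\Q^d$. Let $0<\eta\leq1/(10R)$, and let $N\geq\exp(\exp(\eta^{-3}))$ be an integer. Then there are $q,n\in\N$ with $qn\leq N$ and $n\geq\exp(\eta^{-2})$ such that every maximal $(q,n)$-slice of every one of the pairs is $\eta$-flat.
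\end{lemma}

\begin{proof}
Write $\mu_j:=\mu_{S_j,w_j}$ and $\Phi:=\sum_j\mu_j$, so $0\leq\Phi\leq R$. Put $\kappa:=\eta/(4R)\geq2\eta^2$.

Suppose that $n\geq\exp(\eta^{-2})$ and that a maximal $(q,n)$-slice of the $i$th pair is not $\eta$-flat. This is witnessed by a progression in $[n]$ of some length $l\geq n^\eta\geq2$ and common difference $h$, so
\[
hl\leq2n\qquad\text{and}\qquad\mu_i(qh,l)\geq\mu_i(q,n)+\eta.
\]
Put $n':=\lfloor\kappa l\rfloor$. Then $hn'\leq2\kappa n\leq n$. Also $n^{\eta/2}\geq\exp(1/(2\eta))\geq\eta^{-2}$, so $\kappa l\geq2n^{\eta/2}$ and $n'\geq n^{\eta/2}$. Lemma \ref{lem.mon} gives
\[
\mu_i(qh,n')\geq\mu_i(qh,l)-\kappa\qquad\text{and}\qquad\mu_j(qh,n')\geq\mu_j(q,n)-2\kappa\quad(j\neq i).
\]
Adding these, $\Phi(qh,n')\geq\Phi(q,n)+\eta-2R\kappa=\Phi(q,n)+\eta/2$.

Start from $(q,n)=(1,N)$ and replace $(q,n)$ by $(qh,n')$ for as long as the supposition above holds. The product $qn$ never increases. There are at most $2R/\eta\leq\eta^{-2}/5$ steps, and each lowers $\log\log n$ by at most $\log(2/\eta)\leq\eta^{-1}$. Thus $\log\log n\geq\frac45\eta^{-3}$ throughout, and in particular $n\geq\exp(\eta^{-2})$. So when the process stops, all the maximal slices are $\eta$-flat.
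\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $v_1,\dots,v_T$, $b$ and $k$ from Lemma \ref{lem.dir}. Put
\[
\gamma_1:=\frac{1}{16kr},\qquad\gamma_{t+1}:=\gamma_t^{k+1},\qquad\epsilon:=\gamma_T,\qquad\eta:=\frac14\Big(\frac{\epsilon}{16k}\Big)^{F(k)},
\]
and $N:=\lceil\exp(\exp(\eta^{-3}))\rceil$. Since $r\geq2$ we have $\eta^{-1}\leq r^{O_A(1)}$, so $N$ has the required size.

Fix an $r$-colouring of $[N]$. For each colour class $C$ and $t\in[T]$ define the set of partial solutions
\[
S_{C,t}:=\{x\in\ker A:x(i)\in C\text{ for }i\in J_t,\text{ and }x(i)=0\text{ for }i\notin J_t\}.
\]
As $\eta\leq\gamma_1\leq1/(10rT)$, Lemma \ref{lem.it} applies to the at most $rT$ pairs $(S_{C,t},v_t)$. Let $q$ and $n$ be the numbers it provides.

Every $y\in[n/2k]$ has $by\in[n]$, and hence $bqy\in[N]$. By the pigeonhole principle there is a colour class $C$ for which
\[
Y:=\{y\in[n/2k]:bqy\in C\}\quad\text{has}\quad|Y|\geq\frac{n}{4kr}=4\gamma_1n.
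\]
Fix this $C$, and write $\alpha_t:=\mu_{S_{C,t},v_t}(q,n)$. We show by induction that $\alpha_t\geq\gamma_t$ for all $t\in[T]$. This proves the theorem, since it makes $S_{C,T}=C^d\cap\ker A$ non-empty.

For $y\in Y$ we have $byqv_1\in S_{C,1}$, so $\alpha_1\geq|Y|/n\geq\gamma_1$.

Now suppose that $t<T$ and $\alpha_t\geq\gamma_t$. Let
\[
E=\{z\in[n]:x+zqv_t\in S_{C,t}\}
\]
be a maximal slice. It is $\eta$-flat, so Lemma \ref{lem.count} gives some $z$ and a set $Y'\subset Y$ with
\[
|Y'|\geq(2\gamma_1\gamma_t^k-\epsilon)n\geq\gamma_{t+1}n,
\]
such that $z,z+y,\dots,z+(k-1)y\in E$ for all $y\in Y'$. In particular $z\in E$, so $x':=x+zqv_t$ lies in $S_{C,t}$.

For $y\in Y'$ consider the vector
\[
w:=x'+byqv_{t+1}\in\ker A.
\]
By Lemma \ref{lem.dir}(\ref{dir.1}), $w$ vanishes outside $J_{t+1}$ and equals $bqy\in C$ on $I_{t+1}$. For $i\in J_t$, take $\lambda$ from Lemma \ref{lem.dir}(\ref{dir.2}). Then
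\[
w(i)=x(i)+(z+\lambda y)qv_t(i),
\]
which lies in $C$ because $z+\lambda y\in E$. Hence $w\in S_{C,t+1}$.

The $(q,n)$-slice of $(S_{C,t+1},v_{t+1})$ based at $x'$ therefore contains $by$ for every $y\in Y'$. So $\alpha_{t+1}\geq\gamma_{t+1}$, and the induction is complete.
\end{proof}

The argument is explicit: with $T$ and $k$ as in Lemma \ref{lem.dir}, any $N$ with $\log\log N\geq(16kr)^{3(k+1)^TF(k)}$ will do. We have not tried to optimise the dependence on $A$.

\end{document}
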